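\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remarknu}[theorem]{Remark}

\def\fl#1{\left\lfloor#1\right\rfloor}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}

\begin{document}
\title[Catalan and subgroup numbers modulo $2^k$]{A short proof of the
mod-$2^k$ theorems for Catalan numbers and for subgroup numbers of
Hecke groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kauers, Krattenthaler and M\"uller showed that, modulo any power of~$2$,
the generating functions for Catalan numbers, for certain Fu\ss--Catalan
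numbers, and for several families of subgroup numbers are polynomials in
one lacunary series. We give a short proof of this, degree bounds included,
which needs no machine computation. The same proof establishes their
conjecture on the subgroup numbers of Hecke groups for all Fermat primes.
\end{abstract}
\maketitle

\section{Introduction}

The arithmetic of subgroup numbers of free products goes back to Stothers
\cite{Stothers}, who found that $PSL_2(\Z)$ has an odd number of subgroups
of index $n$ precisely when $n+3$ or $n+6$ is a power of~$2$. Godsil,
Imrich and Razen \cite{GIR} gave a second proof. M\"uller \cite{MuHecke}
determined the corresponding parity patterns for the Hecke groups
$\HH(q)=C_2*C_q$, and M\"uller and Schlage-Puchta \cite{MuPu} took
Stothers' result to the modulus~$8$.

The step to arbitrary powers of $2$ was made by Kauers, Krattenthaler and
M\"uller \cite{KKM}. Their main result is that {\it each of a number of
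generating functions is, modulo any power of~$2$, a polynomial of
explicitly bounded degree in the series
\begin{equation}\label{eq:Phi}
\Phi_h(z)=\sum_{n\ge0}z^{2^{nh}/(2^h-1)},
\end{equation}
for a suitable $h$, the coefficients being Laurent polynomials in
$z^{1/(2^h-1)}$ over the integers.} They prove this for Catalan and
Fu\ss--Catalan numbers \cite[Theorems~13 and~33]{KKM}, for the subgroup
numbers of $PSL_2(\Z)\cong\HH(3)$ and of $\HH(5)$
\cite[Theorems~21 and~36]{KKM}, and for the free subgroup numbers of the
lifts
\[
\Ga_m(q)=\big\langle x,y\,\big\vert\,x^{2m}=y^{qm}=1,\ x^2=y^q\big\rangle,
\qquad m\ge1,
\]
where $q$ is a Fermat prime \cite[Theorem~19 and Corollary~34]{KKM}. In
each case, a polynomial with undetermined coefficients is inserted into an
equation for the generating function, and the resulting system is solved
one binary digit at a time. For $PSL_2(\Z)$, solvability rests on a
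divisibility property that has to be carried through the induction. For
$\HH(5)$, the equation itself is obtained by computer algebra. The subgroup
numbers of $\HH(q)$ for larger Fermat primes are left as
\cite[Conjecture~38]{KKM}.

Krattenthaler and M\"uller later extended the method to all primes
\cite{KMp}. In \cite{KMfree} they applied it, with an algebraic basic
series and the help of determinant evaluations, to free subgroup numbers
of virtually free groups. The automata of Rowland and Yassawi \cite{RY}
give another approach for algebraic series such as the Catalan series. For
the numbers of {\it all\/} subgroups, we know of no proof other than that
in \cite{KKM}.

The aim of this paper is to prove all of the results just listed, and the
conjecture, by one short argument. We keep the idea of gaining one binary
digit at a time, but we solve no systems. We use only that doubling and
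squaring turn a congruence modulo $2^k$ into one modulo $2^{k+1}$, as in
Hensel's lemma. What makes this sufficient for subgroup numbers is an
auxiliary variable~$t$. For $PSL_2(\Z)$, for instance, the differential
equation in $z$ used in \cite{GIR,KKM} is replaced by
\[
u=1+z+t+z^3\Big(\frac{\partial u}{\partial t}+u^2\Big),
\]
and there is an equally explicit equation for every $\HH(q)$. No result of
\cite{KKM} is used in the proofs of our theorems. We do not redo the
computations for individual moduli that are reported there.

The paper is organised as follows. Section~\ref{sec:Phi} contains a
polynomial relation for $\Phi_h(z)$, which accounts for all degree bounds.
Section~\ref{sec:method} describes the lifting argument. It is applied to
Catalan and Fu\ss--Catalan numbers in Section~\ref{sec:Cat}
(Theorem~\ref{thm:Cat}), to subgroup numbers in Section~\ref{sec:Hecke}
(Theorem~\ref{thm:Hecke}), and to free subgroup numbers in
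Section~\ref{sec:free} (Theorem~\ref{thm:free}).

\section{The series $\Phi_h(z)$}\label{sec:Phi}

Congruences between series are understood coefficientwise. We fix $h\ge1$
and write
\[
Q=2^h,\qquad \xi=z^{1/(Q-1)},\qquad e_n=\frac{Q^n-1}{Q-1},\qquad
\psi(z)=\xi^{-1}\Phi_h(z)=\sum_{n\ge0}z^{e_n}.
\]
Since $e_0=0$ and $e_{n+1}=Qe_n+1$, we have $\psi(z)=1+z\psi(z^Q)$, and
hence
\begin{equation}\label{eq:psi}
\psi\equiv1+z\psi^Q\quad\text{modulo }2.
\end{equation}

We call a positive integer $d$ {\it admissible for the modulus $2^\ga$} if
\[
\fl{d/Q}+\fl{d/Q^2}+\fl{d/Q^3}+\cdots\ge\ga.
\]
The degree bounds of \cite{KKM} come from two obvious examples:
\begin{equation}\label{eq:adm}
d=Q\ga\quad\text{for any $h$ and $\ga$},\qquad\quad
d=2^{\al+2}\quad\text{for $h=1$ and $\ga=3\cdot2^\al$}.
\end{equation}

The proof of the next lemma iterates a Fermat quotient. This device is
familiar from $\delta$-rings \cite{Joyal} and from integer-valued
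polynomials \cite[Ch.~II]{CC}.

\begin{lemma}\label{lem:rel}
If $d$ is admissible for the modulus $2^\ga$, then there is a polynomial
$M(\xi,T)$ over the integers, monic of degree $d$ in $T$, with
$M(\xi,\Phi_h)\equiv0$ modulo~$2^\ga$.
\end{lemma}

\begin{proof}
Define $M_0(\xi,T)=T$ and
\[
M_{n+1}(\xi,T)=M_n(\xi,T)^Q-2^{(Q-1)e_n}M_n(\xi^Q,T-\xi).
\]
Then $M_n$ is monic of degree $Q^n$ in $T$. We claim that
$M_n(\xi,\Phi_h)=2^{e_n}E_n(\xi)$ for some $E_n\in\Z[[\xi]]$. This is clear
for $n=0$. The substitution $\xi\mapsto\xi^Q$ turns
$\Phi_h=\sum_{i\ge0}\xi^{Q^i}$ into $\Phi_h-\xi$. So the claim for $n$ gives
\[
M_{n+1}(\xi,\Phi_h)=2^{Qe_n}\big(E_n(\xi)^Q-E_n(\xi^Q)\big)\equiv0
\quad\text{modulo }2^{Qe_n+1},
\]
which is the claim for $n+1$. If $d=\sum_nd_nQ^n$ is the expansion of $d$
in base~$Q$, then $M=\prod_nM_n^{d_n}$ is as required, because
$\sum_nd_ne_n=\sum_{i\ge1}\fl{d/Q^i}\ge\ga$.
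\end{proof}

Division with remainder by $M$ gives the following.

\begin{corollary}\label{cor:deg}
Let $d$ be admissible for the modulus $2^\ga$. Modulo~$2^\ga$, every
element of $\Z[z,\psi]$ is a polynomial in $\Phi_h(z)$ of degree less
than~$d$ with coefficients in $\Z[\xi,\xi^{-1}]$.
\end{corollary}

\begin{remarknu}
For $h=1$, admissibility means that $2^\ga$ divides $d!$. By
\cite[Lemma~1]{KKM}, no monic relation exists in any other degree. Thus
Lemma~\ref{lem:rel} also settles \cite[Conjecture~4]{KKM} on the degree of
minimal polynomials.
\end{remarknu}

\section{The method}\label{sec:method}

Let $R$ be a subring of $\Z[[z]]$ containing $\Z[z]$. For $k\ge1$, let
\[
R_k=R+2^k\Z[[z]]
\]
be the ring of series that are congruent modulo $2^k$ to an element of~$R$.
If $X=Y+2^kW$, then $2X\equiv2Y$ and $X^2\equiv Y^2$ modulo $2^{k+1}$.
Since $R_k[[t]]=R[[t]]+2^k\Z[[z,t]]$, it follows that
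\begin{equation}\label{eq:gain}
X\in R_k[[t]]\quad\Longrightarrow\quad 2X,\ X^2\in R_{k+1}[[t]].
\end{equation}

For Catalan numbers, nothing more is needed. For subgroup numbers we use
the proposition below. Write $D=\partial/\partial t$ and, given
$u\in\mathbb Q[[z,t]]$, put
\[
P_0=1,\qquad P_{n+1}=DP_n+uP_n.
\]
Each $P_n$ is a polynomial over the integers in $u,Du,D^2u,\dots$; in
particular, $P_1=u$ and $P_2=Du+u^2$.

\begin{proposition}\label{prop:lift}
Let $q\ge3$ be odd, let $c\in\Z[z]$, and let $u\in\mathbb Q[[z,t]]$ satisfy
\begin{equation}\label{eq:Ric}
u=c+t+z^qP_{q-1}.
\end{equation}
Suppose that $R$ contains a series $\rho$ with
\begin{equation}\label{eq:rho}
\rho\equiv1+c+z^q\rho^{q-1}\quad\text{\em modulo }2.
\end{equation}
Then $u$, and hence every $P_n$, lies in $R_k[[t]]$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:Ric} determines the coefficients of $z^0,z^1,\dots$ in
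$u$ recursively, and shows that they lie in $\Z[t]$. Put $w=1+u$. We claim
that, if $\La$ is any ring with $\Z[z]\subseteq\La\subseteq\Z[[z]]$ and
$u\in\La[[t]]$, then
\begin{equation}\label{eq:key}
w\equiv1+c+t+z^qw^{q-1}\quad\text{modulo }2\La[[t]].
\end{equation}
Indeed, $D$ acts on $\La[[t]]/2\La[[t]]$, and $D^2$ acts as zero because
$j(j-1)$ is always even. In this quotient ring we therefore have
\[
P_{n+2}=D^2P_n+2u\,DP_n+P_2P_n=P_2P_n,\qquad DP_2=D^2u+2u\,Du=0.
\]
Hence $P_{q-1}=P_2^{(q-1)/2}$ and $DP_{q-1}=0$ there. Differentiating
\eqref{eq:Ric} now gives $Du=1$, so that $P_2=1+u^2=w^2$ and
$P_{q-1}=w^{q-1}$. This proves \eqref{eq:key}.

For the base step, we take $\La=\Z[[z]]$ and write $w=\sum_jw_j(z)t^j$.
By \eqref{eq:key}, the series $w_0$ satisfies \eqref{eq:rho}. That
congruence determines the coefficients of its solution recursively, so
$w_0\equiv\rho$ modulo~$2$. Moreover,
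$w^{q-1}\equiv\big(\sum_iw_i^2t^{2i}\big)^{(q-1)/2}$ modulo~$2$. For
$j\ge1$, \eqref{eq:key} thus expresses $w_j$, modulo~$2$, as a polynomial
in $z$ and the $w_i$ with $i\le j/2$. By induction on $j$, we obtain
$w\in R_1[[t]]$.

For the inductive step, suppose that $w\in R_k[[t]]$ and take $\La=R_k$.
By \eqref{eq:gain}, both the square $w^{q-1}$ and all of $2R_k[[t]]$ lie in
$R_{k+1}[[t]]$. By \eqref{eq:key}, so does~$w$.
\end{proof}

The identity $(D+u)^2=P_2$ modulo~$2$ that underlies this proof is the
case $p=2$ of the classical formula for the $p$-th power of a first-order
operator in characteristic~$p$; cf.\ \cite{Jacobson}.

\section{A first application: Catalan and Fu\ss--Catalan numbers}
\label{sec:Cat}

Let $f(z)\in\Z[[z]]$ be the solution of $f=1+zf^{Q}$, where $Q=2^h$ as
before. For $h=1$, this is the generating function for Catalan numbers.

\begin{theorem}\label{thm:Cat}
Let $d$ be admissible for the modulus $2^\ga$. Then $f(z)$ is congruent
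modulo $2^\ga$ to a polynomial in $\Phi_h(z)$ of degree less than~$d$ whose
coefficients are Laurent polynomials in $z^{1/(2^h-1)}$ over the integers.
\end{theorem}

\begin{proof}
Let $R=\Z[z,\psi]$. The congruence \eqref{eq:psi} has only one solution
modulo~$2$, so $f\equiv\psi$ modulo~$2$ and $f\in R_1$. If $f\in R_k$, then
$f=1+z(f^{Q/2})^2\in R_{k+1}$ by \eqref{eq:gain}. Hence $f\in R_\ga$, and
Corollary~\ref{cor:deg} applies.
\end{proof}

By \eqref{eq:adm}, this contains Theorem~13 of \cite{KKM} and, with
$\ga=2^{\al h}$, Theorem~33.

\section{Subgroup numbers for Hecke groups}\label{sec:Hecke}

Let $q$ be an odd prime, and let
$\HH(q)=\langle x,y\mid x^2=y^q=1\rangle$. We write $s_n^{(1)}$ for the
number of subgroups of index $n$ in $\HH(q)$, and $s_n^{(0)}$ for the
number of those that are free. For $\ep\in\{0,1\}$, put
$S_\ep(z)=\sum_{n\ge0}s^{(\ep)}_{n+1}z^n$.

\begin{theorem}\label{thm:Hecke}
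Let $q=2^h+1$ be a Fermat prime, and let $d$ be admissible for the modulus
$2^\ga$. Then the generating function $S_1(z)$ for the subgroup numbers of
$\HH(q)$ is congruent modulo $2^\ga$ to a polynomial in $\Phi_h(z)$ of
degree less than~$d$ whose coefficients are Laurent polynomials in
$z^{1/(q-2)}$ over the integers.
\end{theorem}

By \eqref{eq:adm}, this contains Theorem~21 ($q=3$), Theorem~36 ($q=5$)
and Conjecture~38 of \cite{KKM}. We first bring $S_\ep(z)$ within the scope
of Proposition~\ref{prop:lift}. To do so, we write a Hadamard product in
the operator form used by Bender, Brody and Meister \cite{BBM}, but we keep
the auxiliary variable instead of setting it to zero at once.

\begin{lemma}\label{lem:count}
For every odd prime $q$ and $\ep\in\{0,1\}$, there is a solution
$u\in\mathbb Q[[z,t]]$ of \eqref{eq:Ric}, with $c=\ep(1+z)$, such that
\begin{equation}\label{eq:S}
S_\ep(z)=\big(\ep P_1+z^{q-1}P_q\big)\big|_{t=0}.
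\end{equation}
\end{lemma}

\begin{proof}
Let
\[
A(t)=e^{\ep t+t^2/2}=\sum_{n\ge0}a_n\frac{t^n}{n!},\qquad
B(z)=e^{\ep z+z^q/q}=\sum_{n\ge0}b_n\frac{z^n}{n!}.
\]
For $\ep=1$, the product $a_nb_n$ counts all actions of $\HH(q)$ on
$\{1,\dots,n\}$. For $\ep=0$, it counts those in which neither $x$ nor $y$
has a fixed point. By Kurosh's theorem, a subgroup of $\HH(q)$ is free if
and only if it contains no conjugate of $x$ or~$y$, so these are the
actions whose point stabilisers are free groups. Each subgroup of index $n$
is the stabiliser of $1$ in exactly $(n-1)!$ transitive actions. The
exponential formula \cite[Sec.~5.1]{Stanley} therefore gives the standard
relation (cf.\ \cite{Dey})
\begin{equation}\label{eq:exp}
\sum_{n\ge0}a_nb_n\frac{z^n}{n!}
=\exp\bigg(\sum_{n\ge1}s_n^{(\ep)}\frac{z^n}{n}\bigg).
\end{equation}

Now put
\[
G(z,t)=B(zD)A(t)=\sum_{n\ge0}b_n\frac{z^n}{n!}D^nA(t).
\]
Then $G(z,0)$ is the series \eqref{eq:exp}, so $S_\ep(z)$ is the value of
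$(\partial G/\partial z)/G$ at $t=0$. We have $DA=(\ep+t)A$ and
$B'(z)=(\ep+z^{q-1})B(z)$. Furthermore, the operator identity
$D^nt=tD^n+nD^{n-1}$ implies $B(zD)\,t=t\,B(zD)+zB'(zD)$. Consequently,
\begin{align*}
DG&=B(zD)(\ep+t)A=\big(\ep+t+\ep z+z^qD^{q-1}\big)G,\\
\partial G/\partial z&=DB'(zD)A=\big(\ep D+z^{q-1}D^q\big)G.
\end{align*}
For $u=DG/G$ we have $D^nG=P_nG$, by induction on $n$. On division by~$G$,
the two equations become \eqref{eq:Ric} and \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hecke}]
Let $R=\Z[z,\psi]$ and $\rho=z\psi^{2Q}$. Since $q=Q+1$, it follows from
\eqref{eq:psi} that
\[
\rho\equiv z\big(1+z^{2Q}\psi^{2Q^2}\big)=z+z^q\rho^{q-1}
\quad\text{modulo }2.
\]
This is \eqref{eq:rho} for $c=1+z$. By Lemma~\ref{lem:count} and
Proposition~\ref{prop:lift}, we have $S_1(z)\in R_\ga$, and
Corollary~\ref{cor:deg} applies.
\end{proof}

\begin{remarknu}
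(1) Modulo $2$, the proof of Proposition~\ref{prop:lift} gives
$P_q\equiv w^{q-1}u$, so that \eqref{eq:S} becomes
$zS_1(z)\equiv\rho+\rho^2$. For $q=3$ we have
$\rho\equiv\sum_{i\ge2}z^{2^i-3}$, and we recover Stothers' theorem.

(2) That $q$ is a Fermat prime served only to express $\rho$ through
$\psi$. For any odd prime~$q$, the same proof shows that $S_1(z)$ is,
modulo any power of~$2$, a polynomial in $z$ and the algebraic power series
$\rho$ defined by $\rho=z+z^q\rho^{q-1}$.
\end{remarknu}

\section{Free subgroup numbers for lifts of Hecke groups}\label{sec:free}

Let $f_\la(m)$ be the number of free subgroups of index $2qm\la$ in
$\Ga_m(q)$, and let $F_m(z)=1+\sum_{\la\ge1}f_\la(m)z^\la$.

\begin{theorem}\label{thm:free}
Let $q=2^h+1$ be a Fermat prime, let $m\ge1$, and let $d$ be admissible for
the modulus $2^\ga$. Then $F_m(z)$ is congruent modulo $2^\ga$ to a
polynomial in $\Phi_h(z)$ of degree less than~$d$ whose coefficients are
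Laurent polynomials in $z^{1/(q-2)}$ over the integers.
\end{theorem}

\begin{proof}
We first relate $F_m$ to $F_1$. The element $x^2$ generates a central
subgroup of order $m$ in $\Ga_m(q)$, with quotient $\HH(q)=\Ga_1(q)$. Being
torsion-free, a free subgroup of index $2qm\la$ maps isomorphically onto a
free subgroup $V$ of index $2q\la$ in $\HH(q)$. Conversely, the subgroups
mapping isomorphically onto a given $V$ correspond to the ways of lifting a
fixed basis of~$V$. The quotient by $V$ of the tree of $C_2*C_q$ has
$2q\la$ edges and $q\la+2\la$ vertices, so $V$ has rank $1+(q-2)\la$; see
\cite[Ch.~I, \S\S3--4]{Serre}. Hence
$f_\la(m)=m^{1+(q-2)\la}f_\la(1)$, that is,
\begin{equation}\label{eq:scale}
F_m(z)=1+m\big(F_1(\mu z)-1\big),\qquad\text{where }\mu=m^{q-2}.
\end{equation}
If $m$ is even, then $F_m(z)$ is a polynomial modulo $2^\ga$, and we are
done.

Let $m$ be odd, and choose an integer $\nu$ with $\mu\nu\equiv1$
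modulo~$2^\ga$. Put
\[
\theta=\psi(\nu z^{2q}),\qquad R=\Z[z,\theta],\qquad
\rho=1+z^q\theta^{Q/2}.
\]
By \eqref{eq:psi}, we have $\theta\equiv1+z^{2q}\theta^Q\equiv\rho^2$
modulo~$2$, so $\rho$ satisfies \eqref{eq:rho} with $c=0$. By
Lemma~\ref{lem:count} and Proposition~\ref{prop:lift}, we have
$S_0(z)\in R_\ga$.

If $x$ and $y$ act without fixed points on $n$ letters, then $2q$
divides~$n$. Thus $F_1(z^{2q})=1+zS_0(z)$, and this series is congruent
modulo $2^\ga$ to a polynomial in $z$ and~$\theta$. Keeping only the powers
of $z$ with exponent divisible by $2q$, we find a polynomial $p$ over the
integers with $F_1(z)\equiv p\big(z,\psi(\nu z)\big)$ modulo~$2^\ga$.
Therefore
\[
F_1(\mu z)\equiv p\big(\mu z,\psi(z)\big)\quad\text{modulo }2^\ga,
\]
and the assertion follows from \eqref{eq:scale} and
Corollary~\ref{cor:deg}.
\end{proof}

By \eqref{eq:adm}, this contains Theorem~19 and Corollary~34 of \cite{KKM}.

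\end{document}
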